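\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage{fullpage}
\usepackage{bm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bX}{\bm X}
\newcommand{\btheta}{\bm\theta}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{\huge Uniformly Optimal Simultaneous Confidence Intervals for Normal Mean Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
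\maketitle

\begin{abstract}
We ask how much shorter than Bonferroni intervals simultaneous confidence intervals can be in the model $\bX\sim N(\btheta,\mathbf I_d)$ when $\btheta$ is sparse or otherwise structured. We answer this question at each $\btheta$ separately, and show that a single procedure attains the answer. The procedure has finite-sample coverage $1-\alpha$ on all of $\RR^d$ and uses neither a sparsity level nor a minimum signal strength. We compare it with an arbitrary valid, permutation equivariant competitor, which may be tailored to $\btheta$. For every $\btheta$ with entries of size at most $\log d$ and for every coordinate, our interval extends beyond that of the competitor by $O((\log\log d)^2)$ in expectation, outside an unavoidable event of probability $\alpha+o(1)$. Bonferroni intervals, by comparison, have length of order $\sqrt{\log d}$. The same theorem holds under prior constraints on the sparsity, signs and sizes of the entries, and then gives optimal sparse confidence sets. The optimal intervals are governed by the number of coordinates that can take a given value without being detected. At $\btheta=0$ they are asymptotically half as long as Bonferroni intervals. At any $s$-sparse vector their length is at most $\sqrt{2\log d}+\sqrt{2\log s}$ to first order, which is the minimax length even when $s$ is known. The lower bound rests on a new total variation inequality for unordered samples of non-identically distributed observations.
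\end{abstract}

\section{Introduction}

Consider the normal mean model
$$
\bX=(X_1,\dots,X_d)\sim N(\btheta,\sigma^2\mathbf I),
$$
in which $\sigma$ is known and $\btheta\in\RR^d$ is not. After rescaling, we take $\sigma=1$. We want intervals $[L_j,U_j]$ that contain all $d$ coordinates $\theta_j$ at once with probability at least $1-\alpha$. Write $t_n=\sqrt{2\log n}$. The Bonferroni and \v Sid\'ak corrections give the intervals $X_j\pm(1+o(1))t_d$. Their length is the same at every $\btheta$, even if the data show clearly that almost all coordinates are close to zero.

\citet{ning2020} asked whether simultaneous intervals can exploit the sparsity of $\btheta$, and what the optimal way of doing so is. They assumed that $\btheta$ has at most $s$ nonzero entries, each of size at least $a$, and introduced sparse confidence sets, in which the intervals outside a selected set $S$ collapse to $\{0\}$. Their sets are minimax up to a factor $2$ for one-sided intervals and $4$ for two-sided intervals, in two separated ranges of $a$. Their lower bounds apply to separable procedures, in which $[L_j,U_j]$ depends on $X_j$ alone, and their coverage guarantee needs the bound on the signal strength. Related sets for regression were proposed by \citet{zhu2023}.

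Without such assumptions, the known results are mostly negative. Confidence intervals and bands that are valid over a large class usually cannot adapt to a smaller one \citep{low1997,genovese2008,cai2014}, and confidence balls adapt to sparsity only to a limited extent \citep{nickl2013}. Shorter intervals have therefore been sought by changing the requirement. One may ask for coverage under a prior \citep{qiu2007}, on average over the coordinates \citep{armstrong2022}, or only for selected coordinates \citep{benjamini2019,zrnic2022,zrnic2024}. Simultaneous coverage has also been kept while trading length for the ability to determine signs \citep{benjamini2013}. To our knowledge, the shortest intervals compatible with simultaneous coverage at a given $\btheta$ have not been determined before, even for $\btheta=0$.

In this paper we determine them, up to a lower order error. Fix a closed set $T\subseteq\RR$ containing $0$ and an integer $1\le\bar s\le d$, and let
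\begin{equation}\label{eqspace}
\Theta=\{\btheta\in T^d:\|\btheta\|_0\le\bar s\}.
\end{equation}
The case of no prior information is $T=\RR$ and $\bar s=d$. The spaces of \citet{ning2020} correspond to $T=\{0\}\cup[a,\infty)$ and $T=\{0\}\cup\{u:|u|\ge a\}$. A procedure is a random rectangle $M=\prod_j[L_j,U_j]$ that depends on $\bX$ and on an independent randomization $\xi$. Infinite endpoints are allowed. We consider the following two properties.
\begin{itemize}
\item $M$ is \emph{honest} if $\PP_{\btheta}(\btheta\in M)\ge1-\alpha$ for every $\btheta\in\Theta$.
\item $M$ is \emph{equivariant} if, for each value of $\xi$ and each $\bX$ with distinct coordinates, permuting the coordinates of $\bX$ permutes the intervals in the same way.
\end{itemize}
Equivariance only prevents a procedure from using the labels of the coordinates. Any honest procedure can be \emph{symmetrized}: sort the data, list them in a uniformly random order, apply the procedure, and return each interval to its observation. The result is honest and equivariant, and its performance at $\btheta$ is the average performance of the original over the rearrangements of $\btheta$.

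Our main finding is that the class of honest equivariant procedures has an approximately smallest member. The relevant quantity is an \emph{effective multiplicity} $N_{\btheta}(u)$. Roughly, it is the largest number of coordinates near $u$ in a parameter vector that cannot be told apart from a rearrangement of $\btheta$. In Section \ref{sec_construct} we estimate $N_{\btheta}(u)$ by convex programming, and apply to each candidate value $u$ a Bonferroni correction for that many tests. The resulting procedure $\hat M$ is honest in finite samples (Theorem \ref{thm_valid}). In Section \ref{sec_opt} we prove that every honest equivariant procedure has to pay this correction (Theorem \ref{thm_lower}). Consequently, at every $\btheta$ with $\|\btheta\|_\infty\le\log d$, each interval of $\hat M$ lies within that of any competitor, up to an error of order $(\log\log d)^2$ and an event of probability $\alpha+o(1)$ (Theorem \ref{thm_main}). No separability is assumed, and the competitor may be designed for the particular $\btheta$. The range $\log d$ can be enlarged at little cost.

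Section \ref{sec_adapt} describes the optimal intervals when $\Theta=\RR^d$. They attain the minimax length $t_d+t_s$ over $s$-sparse vectors for all $s\le d/2$ at once (Corollary \ref{cor_minimax}). If $\btheta$ takes a bounded number of values, their endpoints have a closed form (Theorem \ref{thm_explicit}). For example, with $s$ strong signals of equal size, the zero coordinates get half-width $t_d/2$ and the signals get half-width $t_s/2$. The latter is half of what Bonferroni's method gives to an oracle who knows the support. All proofs are in Section \ref{sec_proof}.

The construction combines familiar ideas. Letting the test of a value depend on that value goes back to \citet{pratt1963}; see also \citet{yu2018}. Maximizing a correction over a preliminary confidence region is the device of \citet{berger1994}, which \citet{zrnic2022} developed into locally simultaneous inference. Optimizing over the mixing distributions compatible with the empirical distribution function is the $F$-localization of \citet{ignatiadis2022}, and \citet{brennan2020} used such a program to count effects. Our contribution is the choice of the quantity to be bounded, and the proof that nothing else can be gained.

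The main difficulty is that $\btheta$ is fixed, so that the observations are not an i.i.d.\ sample from a mixture. Such permutation mixtures have been compared with their i.i.d.\ counterparts by \citet{han2024} and \citet{liang2025}. The two laws need not be close in total variation, whereas we need a distance that tends to zero. Proposition \ref{prop_tv} instead compares two permutation mixtures directly. One step of its proof uses a decomposition similar to the privacy blanket of \citet{balle2019}.

We use the following notation. Let $[d]=\{1,\dots,d\}$, let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\bar\Phi=1-\Phi$. For a finite signed measure $\nu$ on $\RR$, put
$$
F_\nu(x)=\int\Phi(x-v)\,\nu(dv),\qquad f_\nu(x)=\int\phi(x-v)\,\nu(dv).
$$
We always write $\mu=\sum_j\delta_{\theta_j}$ and $f=f_\mu$. The level $\alpha\in(0,1)$ is fixed and $d\ge2$. The procedure has one tuning parameter, an integer $R\ge\log d$, with default value $\lceil\log d\rceil$. Throughout, $R$ is assumed to exceed a constant that depends only on $\alpha$. The letters $C$ and $c$ denote positive absolute constants whose values may change.

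\section{Construction of the Confidence Sets}\label{sec_construct}

\subsection{The effective multiplicity}

Partition $[-2R,2R)$ into the bins $[k/R,(k+1)/R)$, and add the two unbounded bins $(-\infty,-2R)$ and $[2R,\infty)$. There are $K=4R^2+2$ bins, and $B(u)$ denotes the one that contains $u$. Let $\cV$ be the convex set of measures $\nu\ge0$ on $T$ with $\nu(T)=d$ and $\nu(\{0\})\ge d-\bar s$. It contains $\mu$ whenever $\btheta\in\Theta$.

The counting function $\hat F(x)=\#\{j:X_j\le x\}$ has mean $F_\mu(x)$. Its variance is at most $2f(x)$, because only coordinates near $x$ contribute to it. This suggests that a measure $\nu$ is hard to distinguish from $\mu$ if
\begin{equation}\label{eqclose}
|F_\nu(x)-F_\mu(x)|\vee|f_\nu(x)-f(x)|\le\sqrt{1+f(x)}\quad\text{for all }x\in\RR.
\end{equation}
For $\btheta\in\Theta$ with $\|\btheta\|_\infty\le R$, let $\cN(\btheta)$ be the set of $\nu\in\cV$ that are concentrated on $[-2R,2R)$ and satisfy (\ref{eqclose}). This set is convex and contains $\mu$. We define the effective multiplicity by
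\begin{equation}\label{eqN}
N_{\btheta}(u)=1\vee\sup\{\nu(B(u)):\nu\in\cN(\btheta)\}.
\end{equation}
It counts the coordinates that are present near $u$, together with those that could be there unnoticed.

\subsection{Construction of the intervals}

Let $\cG=R^{-4}\mathbb Z\cap[-2R,2R]$ and $\rho=3+\log(2R|\cG|/\alpha)$. Define
\begin{align}
\hat\cN&=\Big\{\nu\in\cV:\ |\hat F(x)-F_\nu(x)|\le\rho\sqrt{1+f_\nu(x)}\ \text{ for all }x\in\cG\Big\},\nonumber\\
\hat N(u)&=1\vee\sup\{\nu(B(u)):\nu\in\hat\cN\},\label{eqNhat}
\end{align}
with $\sup\emptyset=0$ in (\ref{eqNhat}). For each bin, (\ref{eqNhat}) maximizes a linear function of $\nu$ under finitely many convex constraints. Let $[\hat L_j,\hat U_j]$ be the smallest closed interval that contains
\begin{equation}\label{eqMhat}
\{u\in T:|X_j-u|\le\hat r(u)\},\qquad\text{where }\ \hat r(u)=\sqrt{2\log\big(2K\hat N(u)/\alpha\big)}.
\end{equation}
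The proposed procedure is $\hat M=\prod_j[\hat L_j,\hat U_j]$. It is clearly equivariant.

\begin{theorem}[Coverage and upper bound]\label{thm_valid}
For every $\btheta\in\Theta$, we have $\PP_{\btheta}(\btheta\in\hat M)\ge1-\alpha$. If also $\|\btheta\|_\infty\le R$, then with probability at least $1-\alpha/R$,
\begin{equation}\label{eqsandwich}
R^{-1}N_{\btheta}(u)\le\hat N(u)\le R^9N_{\btheta}(u)\quad\text{for all }u\in\RR.
\end{equation}
\end{theorem}

Since $\hat N\le d$, we always have $\hat r\le t_d+C(\log R)/t_d$. With the default $R$, the intervals are thus never longer than Bonferroni intervals by more than $o(1)$. By (\ref{eqsandwich}), they retain a value $u$ roughly when $|X_j-u|\le\sqrt{2\log N_{\btheta}(u)}$.

\section{Optimality of the Confidence Sets}\label{sec_opt}

The next theorem shows that these values have to be retained by every honest procedure.

\begin{theorem}[Lower bound]\label{thm_lower}
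Let $M=\prod_j[L_j,U_j]$ be honest and equivariant. Let $\btheta\in\Theta$ satisfy $\|\btheta\|_\infty\le R$, and let $j\in[d]$. There is an event $\cE\subseteq\{\theta_j\in[L_j,U_j]\}$ with $\PP_{\btheta}(\cE)\ge1-\alpha-C/R$ such that, for every $u\in\RR$,
$$
\PP_{\btheta}\Big(\cE,\ \ N_{\btheta}(u)e^{-(X_j-u)^2/2}\ge R^{16},\ \ \dist(u,[L_j,U_j])>\frac1R\Big)\le\frac CR.
$$
\end{theorem}

The thresholds in Theorems \ref{thm_valid} and \ref{thm_lower} differ by a power of $R$. Such a factor can move an endpoint a long way for particular values of $X_j$, but we show that these values are unlikely. This leads to the main result.

\begin{theorem}[Uniform optimality]\label{thm_main}
Under the conditions of Theorem \ref{thm_lower}, there is an event $\cE$ with $\PP_{\btheta}(\cE)\ge1-\alpha-C/R$ such that
\begin{equation}\label{eqmain}
\EE_{\btheta}\Big[\big\{(\hat U_j-U_j)_++(L_j-\hat L_j)_+\big\}\,I(\cE)\Big]\le C(\log R)^2.
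\end{equation}
Moreover, for every $y\ge1$,
\begin{equation}\label{eqaccurate}
\PP_{\btheta}\Big(\cE,\ U_j+\frac1R<\theta_j+y<\hat U_j\Big)+\PP_{\btheta}\Big(\cE,\ \hat L_j<\theta_j-y<L_j-\frac1R\Big)\le\frac{C\log R}{y}.
\end{equation}
\end{theorem}

The constants do not depend on $d$, $T$, $\bar s$, $\btheta$, $j$ or $M$. If $R$ is any fixed power of $\log d$, the right side of (\ref{eqmain}) is of order $(\log\log d)^2$. Since (\ref{eqmain}) compares endpoints, it also covers one-sided competitors: even a procedure with $U_j=+\infty$ cannot have appreciably better lower bounds. Inequality (\ref{eqaccurate}) is a simultaneous analogue of the classical property of being uniformly most accurate. It says that a false value far from $\theta_j$ which $M$ excludes is, on $\cE$, almost always excluded by $\hat M$ too.

\begin{remark}[On the exceptional event]
The term $\alpha$ cannot be removed. A competitor may report the single point $\bX$ with probability $\alpha-1/R$, and Bonferroni intervals with error probability $1/R$ otherwise. It is honest, and its intervals have length zero with probability close to $\alpha$.
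\end{remark}

Now let $T=\{0\}\cup[a,\infty)$ or $T=\{0\}\cup\{u:|u|\ge a\}$. Let $\hat S$ be the set of $j$ for which (\ref{eqMhat}) contains a nonzero point. Reporting $\{0\}$ for $j\notin\hat S$ makes $\hat M$ a sparse confidence set in the sense of \citet{ning2020}. Theorem \ref{thm_main} shows that its intervals are optimal, whatever the value of $a$. Its false positive rate is nearly optimal as well.

\begin{corollary}\label{cor_sparse}
Let $a\ge2$, and let $M$ be an honest equivariant procedure whose intervals equal $\{0\}$ outside a random set $S$. If $\btheta\in\Theta$, $\|\btheta\|_\infty\le R$ and $\theta_j=0$, then
$$
\PP_{\btheta}(j\in\hat S,\ j\notin S)\le\alpha+\frac{C\log R}{a}+\frac CR.
$$
\end{corollary}

\section{Adaptation to Sparsity}\label{sec_adapt}

In this section $\hat M$ is built with $\Theta=\RR^d$, so that its coverage rests on no assumption about $\btheta$. We first consider the longest interval. The upper bound below places no restriction on the sizes of the entries.

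\begin{corollary}[Sharp adaptation]\label{cor_minimax}
\begin{itemize}
\item[(1)] If $1\le s\le d$ and $\|\btheta\|_0\le s$, then with probability at least $1-\alpha/R$,
$$
\max_j(\hat U_j-\hat L_j)\le t_d+t_s+C\sqrt{\log R}.
$$
\item[(2)] Let $1\le s\le d/2$, and let $M$ be any procedure that is honest over $\{\btheta:\|\btheta\|_0\le s\}$. At some $\btheta$ in this set, with probability at least $1-\alpha-C/R$,
$$
\max_j(U_j-L_j)\ge t_d+t_s-C\sqrt{\log R}.
$$
\end{itemize}
\end{corollary}

Thus knowledge of $s$ is of no help to first order. For $s=d^\beta$, the minimax length is a fraction $(1+\sqrt\beta)/2$ of the Bonferroni length $2t_d$.

Individual intervals can be much shorter than the longest one. Define
\begin{equation}\label{eqw}
w_\pm(x)=\inf_{\tau>0}\Big\{\frac\tau2+\frac{\log(1+f(x\pm\tau))}{2\tau}\Big\}.
\end{equation}
Let $[L^\circ(x),U^\circ(x)]$ be the smallest interval that contains $[x-w_-(x),x+w_+(x)]$ and every point $u$ with $\mu(\{u\})\ge e^{(x-u)^2/2}$.

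\begin{theorem}[Explicit form]\label{thm_explicit}
Fix $m$. Suppose that $\|\btheta\|_\infty\le R$ and that the entries of $\btheta$ take at most $m$ distinct values. As $R\to\infty$, uniformly over such $\btheta$ and over $j$,
$$
|\hat L_j-L^\circ(X_j)|+|\hat U_j-U^\circ(X_j)|=O_P\big((\log R)^2\big).
$$
\end{theorem}

The proof shows that, away from the values taken by $\btheta$, the multiplicity $N_{\btheta}(u)$ agrees up to a power of $R$ with
\begin{equation}\label{eqNstar}
N^*(u)=\inf_{z\in\RR}\sqrt{1+f(z)}\;e^{(z-u)^2/2}.
\end{equation}
For $\btheta=0$ and $u=\sqrt{2r\log d}$, this is $d^{1/2-r+o(1)}$ if $r\le1/4$, and $d^{(1-\sqrt r)^2+o(1)}$ if $1/4<r\le1$. These exponents describe the detection boundary of \citet{ingster1997} and \citet{donoho2004}. The equation $u=\sqrt{2\log N^*(u)}$ is solved at $r=1/4$, which explains the factor $1/2$ in the next result.

\begin{corollary}\label{cor_two}
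Let $\btheta$ have $s$ entries equal to $a\in[0,R]$ and $d-s$ entries equal to zero, where $2s\le d$ and $s\to\infty$. The following hold up to errors $O_P((\log R)^2)$ in the endpoints.
\begin{itemize}
\item[(1)] If $|a-t_{d-s}|\ge t_s$ and $\theta_j=0$, then $[\hat L_j,\hat U_j]=[-t_d/2,\ t_d/2]$. This includes the case $\btheta=0$.
\item[(2)] If $a\ge t_{d-s}+t_s$ and $\theta_j=a$, then $[\hat L_j,\hat U_j]=[a-t_s/2,\ a+t_s/2]$.
\end{itemize}
\end{corollary}

\begin{remark}[One half is the limit]\label{rem_half}
Let $M$ be honest over $\RR^d$, but not necessarily equivariant, and let $\btheta\in\RR^d$ be arbitrary. The procedure $\bX\mapsto M(\bX+\btheta)-\btheta$ is also honest. Apply Theorem \ref{thm_main} and Corollary \ref{cor_two} to its symmetrization at the zero vector, with the default $R$. For a uniformly chosen index $J$ and any fixed $\epsilon>0$, this gives
$$
\PP_{\btheta}\big(U_J-L_J\ge(1-\epsilon)t_d\big)\ge1-\alpha-o(1).
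$$
Hence at no parameter value can an honest procedure reduce the typical length below half of the Bonferroni length.
\end{remark}

\begin{remark}[On the range of $\btheta$]
Some restriction on the spread of $\btheta$ is needed in Theorem \ref{thm_main}. Take the default $R$ and let $\theta_j=10jR$ for all $j$. For each $j$, the procedure $\hat M$ with its bins and grid recentered at $\theta_j$ is honest and equivariant. By (\ref{eqband}) below, its $j$th interval has length $O(\sqrt{\log R})$ with probability tending to one. If $\alpha<1/2$, Remark \ref{rem_half} shows that no single procedure can match all of these competitors.
\end{remark}

\begin{remark}[Scope]
The coverage of $\hat M$ holds in finite samples, but the powers of $R$ have not been optimized, and we make no claim about the gain at moderate $d$. The proofs use independent noise with known variance. They do not cover correlated errors or general regression designs.
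\end{remark}

\section{Proof}\label{sec_proof}

\subsection{Auxiliary lemmas}

We use the standard Gaussian tail bounds
\begin{equation}\label{eqtail}
\frac{\phi(z)}{1+z}\le\bar\Phi(z)\le2\phi(z),\qquad 2\bar\Phi(z)\le e^{-z^2/2}\qquad(z\ge0).
\end{equation}
Recall that $d\le e^R$, so that $d\phi(R)\le1$. If $\nu\ge0$ has mass $d$, then splitting the integral at $|x-v|=R$ gives $|f_\nu'|\le Rf_\nu+dR\phi(R)\le R(1+f_\nu)$. Therefore
\begin{equation}\label{eqlip}
1+f_\nu(x')\le e\,\{1+f_\nu(x)\}\quad\text{whenever }|x-x'|\le1/R.
\end{equation}

\begin{lemma}\label{lem_markov}
Let $\Delta$ be a signed measure of total variation at most $4d$, and let $J$ be a closed interval of length $1/R$. Suppose that $|F_\Delta|\le A$ on a subset of $J$ that comes within $R^{-4}$ of every point of $J$. For each fixed $i\ge0$ and all large $R$, we have $\sup_J|F_\Delta^{(i)}|\le C_iR^{3i}(1+A)$.
\end{lemma}

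\begin{proof}
Fourier inversion gives $\|\phi^{(n)}\|_\infty\le\EE|Z|^n\le n!$ for $Z\sim N(0,1)$, so $|F_\Delta^{(n)}|\le4d\,n!$. Let $P$ be the Taylor polynomial of $F_\Delta$ of degree $R$ at a point of $J$. On $J$, for large $R$,
$$
|F_\Delta^{(i)}-P^{(i)}|\le4e^R(R+1)^iR^{i-R-1}\le1.
$$
Markov's inequality states that $\sup_J|Q'|\le(2n^2/|J|)\sup_J|Q|$ for every polynomial $Q$ of degree at most $n$ \citep[Section 5.1]{borwein1995}. Here the factor is $2R^3$. Hence $\sup_J|P|\le A+1+2R^{-1}\sup_J|P|$, so $\sup_J|P|\le2(A+1)$. Applying Markov's inequality $i$ more times proves the claim.
\end{proof}

\begin{lemma}\label{lem_stable}
Let $0\le r_1\le r_2$ be bounded functions on $T$ with $r_2^2-r_1^2\le b$, where $b\ge1$. Let $X\sim N(\theta_0,1)$ and $y\ge1$, and suppose that $T_y=T\cap(\theta_0+y,\infty)$ is nonempty. Then there is a nonrandom $v\in T_y$ such that
$$
\PP\big(|X-v|\ge r_1(v),\ \text{ and }\ |X-u|\le r_2(u)\text{ for some }u\in T_y\big)\le Cb/y.
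$$
\end{lemma}

\begin{proof}
Choose $v\in T_y$ with $v-r_2(v)\le\inf_{u\in T_y}\{u-r_2(u)\}+1/(4y)$. On the stated event, $X\ge v-r_2(v)-1/(4y)$. If $r_2(v)\le y/2$, this forces $X-\theta_0\ge y/4$, which has probability at most $C/y$. If $r_2(v)>y/2$, then $r_2(v)-r_1(v)\le b/r_2(v)\le2b/y$. In this case either $X\ge v>\theta_0+y$, or $X$ lies in the interval $[v-r_2(v)-1/(4y),\,v-r_1(v)]$, whose length is at most $3b/y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_valid}}

By (\ref{eqtail}), the variance of $\hat F(x)$ is at most $\sum_j\bar\Phi(|x-\theta_j|)\le2f(x)$. Bernstein's inequality gives $|\hat F(x)-F_\mu(x)|\le\sqrt{4f(x)t}+t\le(t+2)\sqrt{1+f(x)}$ with probability at least $1-2e^{-t}$. Taking $t=\rho-3$, we see that the event
$$
\cA=\big\{|\hat F(x)-F_\mu(x)|\le(\rho-1)\sqrt{1+f(x)}\ \text{ for all }x\in\cG\big\}
$$
has probability at least $1-\alpha/R$. On $\cA$ we have $\mu\in\hat\cN$, and hence $\hat N(\theta_j)\ge\mu(B(\theta_j))$ for all $j$. Therefore
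$$
\PP_{\btheta}(\btheta\notin\hat M)\le\frac\alpha R+\sum_j\PP_{\btheta}\Big(|X_j-\theta_j|^2>2\log\frac{2K\mu(B(\theta_j))}{\alpha}\Big)\le\frac\alpha R+\sum_j\frac{\alpha}{2K\mu(B(\theta_j))}\le\alpha.
$$

From now on we work on $\cA$, and we use $\rho\le R-1$. Let $\nu\in\hat\cN$. On the grid $\cG$, we have $|F_\nu-F_\mu|\le2R\sqrt{1+f+f_\nu}$. By Lemma \ref{lem_markov} and (\ref{eqlip}), on all of $[-2R,2R]$,
$$
|F_\nu-F_\mu|\le CR\sqrt{1+f+f_\nu},\qquad|f_\nu-f|\le CR^4\sqrt{1+f+f_\nu}.
$$
The second inequality implies $1+f+f_\nu\le CR^8(1+f)$. Thus, without any restriction on the size of $\btheta$,
\begin{equation}\label{eqband}
|F_\nu-F_\mu|\le CR^5\sqrt{1+f},\qquad|f_\nu-f|\le CR^8\sqrt{1+f}\qquad\text{on }[-2R,2R].
\end{equation}

Now assume $\|\btheta\|_\infty\le R$. Then $f\le1$ and $d-F_\mu\le1$ on $[2R,\infty)$. By (\ref{eqband}),
$$
\nu([2R,\infty))\le2\{d-F_\nu(2R)\}\le CR^5.
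$$
For $x\ge2R$, we get $0\le d-F_\nu(x)\le CR^5$ and $f_\nu(x)\le f_\nu(2R)+\nu([2R,\infty))\le CR^8$. The left tail is handled in the same way. Hence (\ref{eqband}) holds on $\RR$, and $\hat N\le R^9$ on the two unbounded bins.

Let $\tilde\nu\in\cV$ be obtained from $\nu$ by moving the mass of the unbounded bins to $0$. This changes $F_\nu$ and $f_\nu$ by at most $CR^5$. It follows that $\mu+R^{-9}(\tilde\nu-\mu)\in\cN(\btheta)$. This measure gives each bounded bin $B$ a mass of at least $R^{-9}\nu(B)$, which proves the upper bound in (\ref{eqsandwich}).

For the lower bound, let $\nu'\in\cN(\btheta)$ and put $\nu=\mu+(\nu'-\mu)/R$. On $\cG$,
$$
|\hat F-F_\nu|\le(\rho-1+1/R)\sqrt{1+f}\le\rho(1-1/R)\sqrt{1+f}\le\rho\sqrt{1+f_\nu}.
$$
Thus $\nu\in\hat\cN$, and $\nu\ge\nu'/R$. \qed

\subsection{A comparison inequality for unordered samples}

The following proposition shows that condition (\ref{eqclose}) really does imply indistinguishability. The random vector $\btheta'$ in it typically differs from $\btheta$ in very many coordinates, so the symmetry of $\Psi$ is essential.

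\begin{proposition}\label{prop_tv}
Let $\btheta\in\Theta$, $\|\btheta\|_\infty\le R$ and $\nu\in\cN(\btheta)$. There are probability measures $\kappa_1,\dots,\kappa_d$ with $\sum_j\kappa_j=\nu$ and with the following property. For $0<\epsilon\le1/2$, draw $\theta_j'\sim(1-\epsilon)\delta_{\theta_j}+\epsilon\kappa_j$ independently, then draw $\bX\sim N(\btheta',\mathbf I)$, and let $\PP'$ denote the joint law. Then $\btheta'\in\Theta$ almost surely, and
$$
|\EE'\Psi(\bX)-\EE_{\btheta}\Psi(\bX)|\le CR^6\epsilon
$$
for every measurable $\Psi:\RR^d\to[0,1]$ that is symmetric in all coordinates except possibly one.
\end{proposition}

\begin{proof}
\emph{Step 1: a monotone coupling.} Choose $d-\bar s$ indices with $\theta_j=0$, and set $\kappa_j=\delta_0$ for them. Relabel the others so that $\theta_1\le\dots\le\theta_{\bar s}$. Let $\nu_0=\nu-(d-\bar s)\delta_0\ge0$. For $j\le\bar s$, let $\kappa_j$ be the law of $\inf\{x:\nu_0((-\infty,x])\ge Y\}$, where $Y$ is uniform on $(j-1,j)$. Then $\sum_j\kappa_j=\nu$ and $\btheta'\in\Theta$ almost surely.

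Let $p_j=\phi(\cdot-\theta_j)$ and $q_j=f_{\kappa_j}$, with distribution functions $P_j$ and $Q_j$. Put
$$
W_j=P_j+Q_j,\qquad\bar W_j=2-W_j,\qquad\omega_j=W_j\wedge\bar W_j\le1.
$$
We claim that
\begin{equation}\label{eqlocal}
\sum_j\omega_j(x)\le C\{1+f(x)\}\quad\text{for all }x.
\end{equation}
Call $j$ split if $\delta_{\theta_j}+\kappa_j$ charges both $(-\infty,x]$ and $(x,\infty)$. Because the coupling is monotone, there are at most $|(\nu-\mu)((-\infty,x])|+2$ split indices. By (\ref{eqtail}), this number is at most $|F_\nu-F_\mu|(x)+2f_\nu(x)+2f(x)+2$. If $j$ is not split, then (\ref{eqtail}) gives $\omega_j(x)\le2(p_j+q_j)(x)$. Summing and using (\ref{eqclose}) proves (\ref{eqlocal}).

\emph{Step 2: interpolation.} Let $j_0$ be the exceptional coordinate of $\Psi$. For $0\le\tau\le1/2$, let $p_j^\tau=p_j+\tau e_j$, where $e_j=q_j-p_j$. Let $H(\tau)$ be the mean of $\Psi$ under $\prod_jp_j^\tau$. It suffices to prove $|H'(\tau)|\le CR^6$.

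Fix $\tau$. Let $\Psi_j(x)$ be the mean of $\Psi$ when the $j$th coordinate is set to $x$. For $j\ne k$, let $\Psi_{jk}(x,y)$ be its mean when the $j$th and $k$th coordinates are set to $x$ and $y$. Then
$$
H'(\tau)=\sum_j\int e_j\Psi_j.
$$
The term $j=j_0$ is at most $2$ in absolute value. In the rest of the proof, the indices $i,j,k$ range over $[d]\setminus\{j_0\}$. The symmetry of $\Psi$ gives $\Psi_{jk}(x,y)=\Psi_{jk}(y,x)$, and therefore
\begin{equation}\label{eqswap}
\Psi_j(x)-\Psi_k(x)=\int\Psi_{jk}(x,y)\,(p_k^\tau-p_j^\tau)(y)\,dy.
\end{equation}

\emph{Step 3: smoothing.} For integers $|\ell|\le3R^2$, put $x_\ell=\ell/R$, $J_\ell=[x_\ell-1/R,x_\ell+1/R]$ and $n_\ell=1+f(x_\ell)$. A \emph{dipole at $\ell$} is a bounded function that is supported on $J_\ell$ and has integral zero. If $g$ and $h$ are dipoles at $\ell$ and $\ell'$, we claim that
\begin{equation}\label{eqsmooth}
\Big|\int g\Psi_k\Big|\le\frac{C\|g\|_\infty}{\sqrt{n_\ell}},\qquad
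\Big|\iint g(x)h(y)\Psi_{jk}(x,y)\,dx\,dy\Big|\le\frac{C\|g\|_\infty\|h\|_\infty}{\sqrt{n_\ell n_{\ell'}}}.
\end{equation}
We prove the second bound. The first follows in the same way, using one window instead of two. Assume $\|g\|_\infty,\|h\|_\infty\le1$. Since $p_i^\tau\ge p_i/2$ and $|(\log p_i)'|\le5R$ on each window,
$$
p_i^\tau(x)\ge c\,\{p_i(x_\ell)I(x\in J_\ell)+p_i(x_{\ell'})I(x\in J_{\ell'})\}.
$$
This remains true if the two windows overlap. Hence each $X_i$ with $i\ne j,k$ can be generated by first drawing a type. With probability $2c\,p_i(x_\ell)/R$ it has type 1 and is uniform on $J_\ell$. With probability $2c\,p_i(x_{\ell'})/R$ it has type 2 and is uniform on $J_{\ell'}$. Otherwise it is drawn from the residual density. Let $Y_1$ and $Y_2$ count the indices of types 1 and 2.

Take $X_j$ and $X_k$ uniform on $J_\ell$ and $J_{\ell'}$. The double integral equals $(2/R)^2\,\EE[g(X_j)h(X_k)\Psi]$. Given the types, $X_j$ is exchangeable with the variables of type 1. As $\Psi$ is symmetric, we may replace $g(X_j)$ by the average of $g$ over these $Y_1+1$ variables. This average has conditional second moment at most $1/(Y_1+1)$, because $g$ has mean zero. We treat $h(X_k)$ and the variables of type 2 in the same way. By the Cauchy--Schwarz inequality, the double integral is at most
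$$
\frac4{R^2}\Big(\EE\frac1{Y_1+1}\ \EE\frac1{Y_2+1}\Big)^{1/2}
$$
in absolute value. Now $Y_1$ is a sum of independent indicators with $\EE Y_1\ge2c\{f(x_\ell)-2\}/R$. Thus
$$
\EE\frac1{Y_1+1}=\int_0^1\EE z^{Y_1}\,dz\le\int_0^1e^{-(1-z)\EE Y_1}\,dz\le1\wedge\frac1{\EE Y_1}\le\frac{CR}{n_\ell}.
$$
The same bound holds for $Y_2$ with $n_{\ell'}$, and (\ref{eqsmooth}) follows.

\emph{Step 4: decomposition into dipoles.} Let $\chi_\ell(x)=(1-R|x-x_\ell|)_+$, so that $\sum_\ell\chi_\ell=1$ on $[-3R,3R]$. Let $g$ be one of the functions $e_j$ or $p_k^\tau-p_j^\tau$, and let $G(x)=\int_{-\infty}^xg$. Then $g^{[\ell]}=(\chi_\ell G)'$ is a dipole at $\ell$, and $\|g^{[\ell]}\|_\infty\le\sup_{J_\ell}(|g|+R|G|)$. All Gaussian components have their means in $[-2R,2R]$, so
\begin{equation}\label{eqrem}
\Big\|g-\sum_\ell g^{[\ell]}\Big\|_1\le Ce^{-R^2/2}.
\end{equation}
On the windows, the lower bound in (\ref{eqtail}) gives $W_j'=p_j+q_j\le7R\,\omega_j$. In particular, $W_j$ and $\bar W_j$ vary by at most a constant factor on each window. Also $|Q_j-P_j|\le\omega_j$, and the difference between the distribution functions of $p_k^\tau$ and $p_j^\tau$ is bounded in absolute value by
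$$
b_{jk}=(W_j+W_k)\wedge(\bar W_j+\bar W_k).
$$
Consequently,
\begin{equation}\label{eqsizes}
\|e_j^{[\ell]}\|_\infty\le CR\,\omega_j(x_\ell),\qquad
\|(p_k^\tau-p_j^\tau)^{[\ell]}\|_\infty\le CR\,b_{jk}(x_\ell),\qquad
\Big\|\sum_je_j^{[\ell]}\Big\|_\infty\le CR\sqrt{n_\ell}.
\end{equation}
The last bound uses $\sum_je_j=f_\nu-f-e_{j_0}$ together with (\ref{eqclose}) and (\ref{eqlip}).

\emph{Step 5: summation.} By (\ref{eqrem}) and $d\le e^R$, we have $|H'(\tau)|\le C+\sum_\ell|D_\ell|$, where $D_\ell=\sum_j\int e_j^{[\ell]}\Psi_j$. Fix $\ell$, and define the probability weights $\pi_k=\omega_k(x_\ell)/\sum_i\omega_i(x_\ell)$. Then
$$
D_\ell=\sum_k\pi_k\int\Big(\sum_je_j^{[\ell]}\Big)\Psi_k+\sum_{j\ne k}\pi_k\int e_j^{[\ell]}(\Psi_j-\Psi_k).
$$
The first sum is at most $CR$ in absolute value, by (\ref{eqsmooth}) and (\ref{eqsizes}). In the second sum we insert (\ref{eqswap}) and decompose $p_k^\tau-p_j^\tau$ into dipoles. The remainders (\ref{eqrem}) contribute at most $Cde^{-R^2/2}\le C$. Using (\ref{eqsmooth}) and (\ref{eqsizes}) again,
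\begin{equation}\label{eqD}
|D_\ell|\le CR+CR^2\sum_{\ell'}\frac{\Gamma_{\ell\ell'}}{\sqrt{n_\ell n_{\ell'}}},\qquad\text{where }\ \Gamma_{\ell\ell'}=\sum_{j,k}\pi_k\,\omega_j(x_\ell)\,b_{jk}(x_{\ell'}).
\end{equation}
Suppose $\ell'\ge\ell$. Since $\pi_k\omega_j(x_\ell)$ is symmetric in $j$ and $k$,
$$
\Gamma_{\ell\ell'}\le2\sum_j\omega_j(x_\ell)\bar W_j(x_{\ell'}).
$$
We bound each term in two ways. First, it is at most $2\omega_j(x_\ell)$. Second, $\omega_j(x_\ell)\le W_j(x_\ell)\le W_j(x_{\ell'})$, so it is at most $W_j(x_{\ell'})\bar W_j(x_{\ell'})\le2\omega_j(x_{\ell'})$. By (\ref{eqlocal}),
$$
\Gamma_{\ell\ell'}\le C(n_\ell\wedge n_{\ell'})\le C\sqrt{n_\ell n_{\ell'}}.
$$
For $\ell'<\ell$, the same argument applies with $W$ and $\bar W$ interchanged. There are $6R^2+1$ windows, so (\ref{eqD}) gives $|D_\ell|\le CR^4$ and $|H'(\tau)|\le CR^6$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_lower}}

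Partition $\RR$ into the cells $[\ell/R,(\ell+1)/R)$. A pair $(B,Q)$, consisting of a bin and a cell, is called \emph{forced} if $N_{\btheta}(u)e^{-(x-u)^2/2}\ge R^{16}$ for some $u\in B$ and $x\in Q$. In that case $B$ is bounded, since $N_{\btheta}=1$ on the unbounded bins. Also $|x-u|\le\sqrt{2R}$, since $N_{\btheta}\le d$. So there are at most $CR^4$ forced pairs. Define
$$
S_Q=\{i:X_i\in Q\},\qquad A_{B,Q}=\{i\in S_Q:[L_i,U_i]\cap B=\emptyset\}.
$$
Let $\cE_0$ be the event that $|A_{B,Q}|\le|S_Q|/R$ for all forced pairs, and let $\cE=\cE_0\cap\{\theta_j\in[L_j,U_j]\}$.

\emph{Step 1: the alternative.} For each bounded bin $B$, choose a measure in $\cN(\btheta)$ whose mass on $B$ is at least half of the supremum in (\ref{eqN}). Let $\nu\in\cN(\btheta)$ be the average of these $4R^2$ measures. Then $\nu(B(u))\ge N_{\btheta}(u)/(8R^2)$ whenever $N_{\btheta}(u)>1$. Let $\PP'$ be given by Proposition \ref{prop_tv} with $\epsilon=R^{-7}$.

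Fix a forced pair, with $u$ and $x$ as above. Call $i\in S_Q$ \emph{marked} if $\theta_i'\in B$, and let $Y$ be the number of marked indices. Under $\PP'$, the variable $Y$ is a sum of independent indicators, and
$$
\EE'Y\ge\epsilon\,\nu(B)\cdot cR^{-1}e^{-(x-u)^2/2}\ge cR^6.
$$
By Chebyshev's inequality, $Y\ge cR^6/2$ except with probability $CR^{-6}$.

\emph{Step 2: a marked index is likely to be missed.} Condition on $\btheta'$, $\xi$, $S_Q$, the observations outside $Q$, and the unordered set of observations in $Q$. What remains random is the assignment of these observations to the indices in $S_Q$. By equivariance, the interval attached to an observation does not depend on the assignment. Hence there is a fixed set of $|A_{B,Q}|$ \emph{bad} observations, whose intervals miss $B$. Let $\Omega_0$ be the set of assignments in which no marked index receives a bad observation. If $\btheta'\in M$, the assignment lies in $\Omega_0$.

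Exchanging the observations of two indices $i,i'\in S_Q$ changes the probability of an assignment by a factor of at most $\exp(|\theta_i'-\theta_{i'}'|/R)\le e^4$. Starting from an element of $\Omega_0$, there are $Y|A_{B,Q}|$ ways to exchange the observation of a marked index with a bad one. In each resulting assignment, exactly one marked index has a bad observation. That assignment therefore arises in at most $|S_Q|$ ways. It follows that the conditional probability of $\Omega_0$ is at most $e^4|S_Q|/(Y|A_{B,Q}|)$ when the denominator is positive. Together with Step 1, this gives
$$
\PP'\big(\btheta'\in M,\ |A_{B,Q}|>|S_Q|/R\big)\le CR^{-5}.
$$
We sum over the forced pairs. Since $M$ is honest and $\btheta'\in\Theta$, we obtain $\PP'(\cE_0,\ \btheta'\in M)\ge1-\alpha-C/R$. As $\PP'(\theta_j'\ne\theta_j)\le\epsilon$, also $\PP'(\cE)\ge1-\alpha-C/R$.

By equivariance, the conditional probability of $\cE$ given $\bX$ is symmetric in the coordinates other than $j$. Proposition \ref{prop_tv} now yields $\PP_{\btheta}(\cE)\ge1-\alpha-C/R$.

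\emph{Step 3: passing to the $j$th coordinate.} Fix a forced pair, and write $S=S_Q$ and $A=A_{B,Q}$. On the event $\{i,j\in S\}$, exchanging $X_i$ and $X_j$ changes the density under $\PP_{\btheta}$ by a factor of at most $e^2$. It preserves $\cE_0$ and $|S|$, and it interchanges the events $\{i\in A\}$ and $\{j\in A\}$. Hence
$$
\PP_{\btheta}(\cE_0,\ j\in A)=\sum_i\EE_{\btheta}\frac{I(\cE_0,\,j\in A,\,i\in S)}{|S|}\le e^2\sum_i\EE_{\btheta}\frac{I(\cE_0,\,i\in A,\,j\in S)}{|S|}\le\frac{e^2}R\,\PP_{\btheta}(X_j\in Q).
$$
On the event in the statement of the theorem, $X_j$ lies in a cell $Q$ such that $(B(u),Q)$ is forced and $j\in A_{B(u),Q}$. Summing the last display over these cells finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm_main}}

Let $\cE$ be the intersection of the event in Theorem \ref{thm_lower} with $\cA$ and with $\{|X_j-\theta_j|\le\sqrt{2\log R}\}$. Its probability is at least $1-\alpha-C/R$. On $\cE$, both $[L_j,U_j]$ and $[\hat L_j,\hat U_j]$ contain $\theta_j$. Also $\hat U_j\le\theta_j+C\sqrt R$, because $\hat r\le C\sqrt R$. Define
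$$
r_1(u)=\sqrt{2\{\log(R^{-16}N_{\btheta}(u))\}_+},\qquad r_2(u)=\sqrt{2\log(R^{12}N_{\btheta}(u))}.
$$
Then $r_2^2-r_1^2\le56\log R$. By (\ref{eqsandwich}), we have $\hat r\le r_2$ on $\cA$.

Fix $1\le y\le C\sqrt R$, and consider the event
$$
\cE_y=\cE\cap\{U_j+1/R<\theta_j+y<\hat U_j\}.
$$
For larger $y$ this event is empty. On $\cE_y$, some $u\in T$ with $u>\theta_j+y$ satisfies $|X_j-u|\le r_2(u)$. In particular, if $\cE_y$ is nonempty, Lemma \ref{lem_stable} provides a point $v>\theta_j+y$ such that
$$
\PP_{\btheta}\big(\cE_y,\ |X_j-v|\ge r_1(v)\big)\le C(\log R)/y.
$$
On $\cE_y\cap\{|X_j-v|<r_1(v)\}$, we have $N_{\btheta}(v)e^{-(X_j-v)^2/2}>R^{16}$ and $v>U_j+1/R$. By Theorem \ref{thm_lower}, this event has probability at most $C/R\le C/y$. Thus $\PP_{\btheta}(\cE_y)\le C(\log R)/y$. The lower endpoints are treated by the mirror image of this argument, which proves (\ref{eqaccurate}).

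Since $U_j\ge\theta_j$ on $\cE$,
$$
\EE_{\btheta}\big[(\hat U_j-U_j)_+I(\cE)\big]\le2+\int_1^{C\sqrt R}\PP_{\btheta}(\cE_y)\,dy\le C(\log R)^2.
$$
The same bound holds for $(L_j-\hat L_j)_+$, and (\ref{eqmain}) follows. \qed

\subsection{Proof of Corollary \ref{cor_sparse}}

If $j\in\hat S$ and $j\notin S$, then $L_j=U_j=0$, while $\hat U_j\ge a$ or $\hat L_j\le-a$. Apply (\ref{eqaccurate}) with $y=a/2$, and add the probability of the complement of $\cE$. \qed

\subsection{Proof of Corollary \ref{cor_minimax}}

(1) We work on $\cA$. Since $\|\btheta\|_0\le s$, both $d-F_\mu(t_d)$ and $f(t_d)$ are at most $s+1$. By (\ref{eqband}), every $\nu\in\hat\cN$ satisfies
$$
\int\bar\Phi(t_d-v)\,\nu(dv)=d-F_\nu(t_d)\le CR^5s.
$$
For $u\ge0$ and $v\in B(u)$, (\ref{eqtail}) gives $\bar\Phi(t_d-v)\ge cR^{-1}e^{-(t_d-u)_+^2/2}$. Using the point $-t_d$ for $u<0$, we obtain $\hat N(u)\le CR^6s\,e^{(t_d-|u|)_+^2/2}$ for all $u$. As also $\hat N\le d$,
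$$
\hat r(u)\le\min\{t_d,\ t_s+(t_d-|u|)_+\}+\gamma,\qquad\gamma=C\sqrt{\log R}.
$$
Let $u<u'$ both belong to the set (\ref{eqMhat}), so that $u'-u\le\hat r(u)+\hat r(u')$. If $|u|\vee|u'|\ge t_d$, this is at most $t_d+t_s+2\gamma$. If both points lie in $(-t_d,t_d)$ and on the same side of $0$, then $u'-u\le t_d$. In the remaining case $u'-u=|u|+|u'|$, and
$$
u'-u\le2t_s+2t_d-(u'-u)+2\gamma.
$$
In all three cases, $u'-u\le t_d+t_s+2\gamma$.

(2) By symmetrization, it suffices to treat equivariant $M$. Let $\gamma=10\sqrt{\log R}$. We may assume $t_d\ge\gamma$, since otherwise the bound is trivial. Set
$$
\theta_1=t_d-\gamma,\qquad\theta_2=\dots=\theta_s=v:=\theta_1+(t_s-\gamma)_+,
$$
and let the other entries be zero. We apply Theorem \ref{thm_lower} with $T=\RR$, $\bar s=s$ and $j=1$.

With probability at least $1-1/R$, we have $|X_1-\theta_1|\le\sqrt{2\log R}$. Then $|X_1|\le t_d-8\sqrt{\log R}$, and $N_{\btheta}(0)\ge d/2$ gives $N_{\btheta}(0)e^{-X_1^2/2}\ge R^{32}/2$. If $t_s>\gamma$, then $N_{\btheta}(v)\ge s/2$, and in the same way $N_{\btheta}(v)e^{-(X_1-v)^2/2}\ge R^{32}/2$. If $t_s\le\gamma$, then $v=\theta_1$, which is covered on $\cE$. Hence, with probability at least $1-\alpha-C/R$, the interval $[L_1,U_1]$ comes within $1/R$ of both $0$ and $v$. Its length is then at least $t_d+t_s-2\gamma-2/R$. \qed

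\subsection{Proof of Theorem \ref{thm_explicit}}

In this proof the constants, and the required size of $R$, may depend on $m$. Recall $N^*$ from (\ref{eqNstar}), and note that $1\le N^*(u)\le\sqrt{1+f(u)}$. Put $N^\circ(u)=N^*(u)\vee\mu(\{u\})$ and $r_\circ=\sqrt{2\log N^\circ}$. The inequality $(x-u)^2\le2\log N^*(u)$ means that $(x-u)^2\le\log(1+f(z))+(z-u)^2$ for all $z$. Substituting $z=x\pm\tau$ shows that this is equivalent to $-w_-(x)\le u-x\le w_+(x)$. Thus $[L^\circ(x),U^\circ(x)]$ is the convex hull of $\{u:|x-u|\le r_\circ(u)\}$.

We will show that for every $u$ there is a point $u'$ with $|u'-u|\le2/R$ such that
\begin{equation}\label{eqNcirc}
R^{-5}N^\circ(u)\le N_{\btheta}(u)\le R^CN^\circ(u').
\end{equation}
If $B(u)$ is unbounded, then $N_{\btheta}(u)=1$ and $N^\circ(u)\le\sqrt2$, so we may assume $u\in[-2R,2R)$.

\emph{Step 1: the lower bound in (\ref{eqNcirc}).} Clearly $N_{\btheta}(u)\ge\mu(\{u\})$. Let $n=N^*(u)$, so that $n\phi(y-u)\le1+\sqrt{f(y)}$ for all $y$. With $p_j$ and $P_j$ as in the proof of Proposition \ref{prop_tv}, define
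$$
\lambda_j=\int n\phi(y-u)\frac{p_j(y)}{f(y)}\,dy,\qquad\Delta=n\delta_u-\sum_j\lambda_j\delta_{\theta_j}.
$$
Then $\sum_j\lambda_j=n$. The integrand is at most $2$, and $\int_{|y|>3R}n\phi(y-u)\,dy\le1$. Hence $\lambda_j\le13R$. Next,
$$
F_\Delta(x)=\int n\phi(y-u)\sum_j\frac{p_j(y)}{f(y)}\{I(y\le x)-P_j(x)\}\,dy.
$$
We have $p_j(y)|I(y\le x)-P_j(x)|\le2p_j(x)$. Indeed, let $y\le x$. If $\theta_j\le x$, then $1-P_j(x)\le2p_j(x)$, and if $\theta_j>x$, then $p_j(y)\le p_j(x)$. The case $y>x$ is symmetric. So the inner sum is at most $1\wedge\{2f(x)/f(y)\}$ in absolute value, and the whole integrand is at most $1+\sqrt{2f(x)}$ in absolute value.

Splitting the integral at $|y|=3R$ gives $|F_\Delta|\le CR\sqrt{1+f}$. Lemma \ref{lem_markov} and (\ref{eqlip}) then give $|f_\Delta|\le CR^4\sqrt{1+f}$. Therefore $\mu+R^{-5}\Delta\in\cN(\btheta)$, and this measure has mass at least $R^{-5}n$ at $u$.

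\emph{Step 2: the upper bound in (\ref{eqNcirc}).} Let $z$ attain the infimum in (\ref{eqNstar}). Then $|z-u|\le\sqrt{2R}$. Define
$$
\psi(v)=\phi(z-v)\prod_a(v-a)^2\ge0,
$$
where the product is over the distinct values $a$ of $\btheta$ with $|a-u|>2/R$. On $B(u)$, we have $\psi\ge cR^{-2m}\phi(z-u)$. Since $\psi$ vanishes at the values in the product,
$$
\int\psi\,d\mu\le R^C\phi(z-u)\,\mu([u-2/R,u+2/R]).
$$
Expanding the product in Hermite polynomials of $z-v$ gives $\psi(v)=\sum_{i=0}^{2m}c_i\phi^{(i)}(z-v)$ with $|c_i|\le R^C$. For $\nu\in\cN(\btheta)$, Lemma \ref{lem_markov}, (\ref{eqclose}) and (\ref{eqlip}) yield
$$
\int\psi\,d(\nu-\mu)=\sum_{i=0}^{2m}c_iF_{\nu-\mu}^{(i+1)}(z)\le R^C\sqrt{1+f(z)}.
$$
Combining the three bounds, $\nu(B(u))\le R^C\{N^*(u)+\mu([u-2/R,u+2/R])\}$. We obtain (\ref{eqNcirc}) by taking for $u'$ either $u$ or the most frequent value of $\btheta$ within $2/R$ of $u$.

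\emph{Step 3: the endpoints.} Let $b=C\log R$ with $C$ large, and put $r_1=\sqrt{(r_\circ^2-b)_+}$ and $r_2=\sqrt{r_\circ^2+b}$. For $i=1,2$, let $V_i=\sup\{u:|X_j-u|\le r_i(u)\}$. Then
$$
X_j\le V_1\le U^\circ(X_j)\le V_2\le X_j+C\sqrt R.
$$
On $\cA$, (\ref{eqsandwich}) and (\ref{eqNcirc}) give $r_1(u)\le\hat r(u)$ and $\hat r(u)+2/R\le r_2(u')$. Hence $V_1\le\hat U_j\le V_2+2/R$ on $\cA$.

By Lemma \ref{lem_stable}, $\PP_{\btheta}(V_1\le\theta_j+y<V_2)\le Cb/y$ for $y\ge1$. We integrate over $y\in\RR$, using the Gaussian tails of $X_j-\theta_j$ for $y<1$ and for $y$ larger than a sufficiently large multiple of $\sqrt R$. This gives $\EE_{\btheta}(V_2-V_1)\le C(\log R)^2$. Since $\PP_{\btheta}(\cA)\to1$, the claim for $\hat U_j$ follows. The argument for $\hat L_j$ is the same. \qed

\subsection{Proof of Corollary \ref{cor_two}}

Let $(a_0,n)=(0,d-s)$ in part (1) and $(a_0,n)=(a,s)$ in part (2). In both cases the assumptions give $f(a_0\pm t_n)\le2\phi(0)<1$. Let $x=a_0+z$ with $|z|\le t_n/2$. Taking $\tau=t_n\mp z$ in (\ref{eqw}) shows that $w_\pm(x)\le(t_n\mp z)/2+1$ for large $n$. On the other hand, $\log f(x\pm\tau)\ge\{t_n^2-(z\pm\tau)^2\}/2-1$, so
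$$
w_\pm(x)\ge\inf_{\tau>0}\Big\{\frac\tau4+\frac{t_n^2-z^2-2}{4\tau}\Big\}\mp\frac z2=\frac12\sqrt{t_n^2-z^2-2}\mp\frac z2.
$$
Thus $w_\pm(X_j)=t_n/2+O_P(1)$.

It remains to check whether the other value of $\btheta$ enlarges the interval $[L^\circ(X_j),U^\circ(X_j)]$. If $a\ge t_{d-s}+t_s$, the probability that it is included tends to zero in both parts. If $0<a\le t_{d-s}-t_s$ and $\theta_j=0$, then $a$ is included only if $a\le t_s+|X_j|$. In that case $2a\le t_{d-s}+|X_j|$, so the endpoint changes by $O_P(1)$. Finally, $t_d-t_{d-s}\to0$, and the result follows from Theorem \ref{thm_explicit}. \qed

\end{document}
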